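\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{framed}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\NAE}{NAE}
\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Uniform Derandomization of Dense Max-Cut in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic linear-time procedure that selects a few vertices of a dense graph whose neighborhoods control all of its cuts. It leads to uniform deterministic approximation schemes in which the input size and the accuracy contribute separate terms to the run-time. This answers questions of Grossman and Moshkovitz. Our results are the following.
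\begin{enumerate}
\item \textbf{Dense Max-Cut:} Given any graph with at least $\gamma|V|^2/2$ edges, we find a cut within $\zeta|E|$ edges of the maximum in time $O(|E|)+2^{O(1/(\gamma\zeta^2))}$, where the implied constants are absolute. If the graph is regular and some cut misses only an $\varepsilon$ fraction of the edges, we find one that misses at most a $6\varepsilon$ fraction in time $O(|E|)+2^{O(1/\gamma^2)}$, however small $\varepsilon$ is.

\item \textbf{Hardness:} For all sufficiently small $\gamma$ and $\zeta$, gap \textsc{3Sat} on $\Omega(1/(\gamma\zeta^2))$ clauses reduces to this approximation problem. Hence the exponent cannot be lowered to $(1/(\gamma\zeta^2))^{1-\Omega(1)}$ unless \textsc{3Sat} on $N$ clauses can be solved in time $2^{N^{1-\Omega(1)}}$.

\item \textbf{Weak Regularity:} We find a Frieze--Kannan partition with error $\zeta$ and the optimal number $2^{O(1/\zeta^2)}$ of parts in time $O(|V|^2)$, independently of $\zeta$.

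\item \textbf{Approximate Clique and Dense Constraint Satisfaction:} We find a set of $\rho|V|$ vertices whose density is within $\varepsilon$ of the best in time $O(|V|^2)+2^{O(1/(\rho\varepsilon)^2)}$. The \textsc{Max-Cut} bound extends to all constraint satisfaction problems of fixed arity and alphabet.
\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Derandomization Without Advice}

A randomized algorithm can approximate the maximum cut of a dense graph in time that is a sum of two terms, one linear in the size of the graph and one that depends only on the density and the accuracy~\cite{MS}. Can a deterministic algorithm do the same?

Call a simple graph $G=(V,E)$ \emph{$\gamma$-dense} if $|E|\ge\gamma|V|^2/2$. The \emph{value} of a cut is the fraction of the edges that cross it, and $\opt(G)$ is the largest value of a cut. Grossman and Moshkovitz~\cite{GM} considered regular $\gamma$-dense graphs with $\opt(G)\ge1-\varepsilon$. They find a cut of value $1-O(\varepsilon)$ deterministically in time
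\[
\tilde O\big(|V|^2(1/\varepsilon)^{O(1/\gamma^2+1/\varepsilon^2)}\big).
\]
Their algorithm is non-uniform, as it needs a good random string as advice, and its exponential factor multiplies the input size. They asked whether the advice can be removed. They also asked whether a deterministic algorithm can run in time $O(|V|^2+2^{O(1/(\gamma\varepsilon^2))})$, and posed a similar question for \textsc{Clique}. We show that the answers are positive.

\subsection{Computing the Sketch}

The sketch of a graph in~\cite{GM} consists of the edges that touch a small set of vertices. It appears only in the analysis, where it shortens a union bound. We compute a sketch of this kind and then search for the solution inside it.

Our sketch consists of $2k$ rows of the adjacency matrix. For \textsc{Max-Cut} with error $\zeta$ we take $k=\Theta(1/(\gamma\zeta^2))$. We choose the rows by repeatedly merging the sketches of two blocks of rows and thinning out the union. Thinning out requires all inner products among about $k$ rows, and computing them one by one would multiply the run-time by $k$. However, a sketch is always a set of original $0/1$ rows, so a column restricted to $k$ of them is one of $2^k$ patterns. A single histogram of the patterns gives all the inner products at once. This moves the dependence on $k$ out of the main term.

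\subsection{Applications}

All algorithms below are deterministic and uniform. They run on a random access machine, and a graph is given as a list of edges.

\subsubsection{Max Cut on Dense Graphs}

Our main theorem needs neither regularity nor a promise on the optimum.

\begin{theorem}\label{t:main}
Given a $\gamma$-dense graph $G=(V,E)$ and $0<\zeta<1$, one can find a cut of value at least $\opt(G)-\zeta$ in time
\[
O(|E|)+2^{O(1/(\gamma\zeta^2))}.
\]
\end{theorem}

The fastest earlier deterministic approach that we know of goes through the weak regularity lemma~\cite{DKMRS,FLZ,IV}. The recent algorithm of Ivan and Vladu~\cite{IV}, applied with accuracy $\gamma\zeta$, leads to time $\tilde O(|V|^2/(\gamma\zeta)^6)+2^{\tilde O(1/(\gamma\zeta)^2)}$. The randomized algorithm of Mathieu and Schudy~\cite{MS} takes time $O(|V|^2)+2^{O(1/(\gamma\zeta)^2)}$.

In the setting of~\cite{GM} our exponent is smaller still, and it stays bounded as $\varepsilon\to0$.

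\begin{theorem}\label{t:near}
Given $0<\varepsilon<1$ and a regular $\gamma$-dense graph $G$ with $\opt(G)\ge1-\varepsilon$, one can find:
\begin{enumerate}
\item a cut of value at least $\opt(G)-\zeta$, for any given $0<\zeta<1$, in time $O(|E|)+2^{O((\varepsilon+\zeta)/(\gamma\zeta^2))}$;
\item a cut of value at least $1-6\varepsilon$ in time $O(|E|)+2^{O(1/(\gamma(\gamma+\varepsilon)))}$.
\end{enumerate}
\end{theorem}

\subsubsection{Hardness of Dense Max Cut}

A deterministic algorithm needs time $\Omega(|E|)$ (Remark~\ref{r:read}). The following reduction accounts for the second term of Theorem~\ref{t:main}, in both parameters at once.

\begin{theorem}\label{t:hard}
For all $0<\alpha,\varepsilon<1$ there are $c>0$ and an algorithm with the following behavior. The input is $0<\gamma,\zeta\le c$ and a $3$-CNF formula $\varphi$ with $N\le c/(\gamma\zeta^2)$ clauses. In time $\poly(1/(\gamma\zeta))$ the algorithm outputs a number $\tau$ and a regular $\gamma$-dense graph $G$ with $\opt(G)\ge1-\varepsilon$, such that:
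\begin{enumerate}
\item If $\varphi$ is satisfiable, then $\opt(G)\ge\tau$.
\item If every assignment violates at least $\alpha N$ clauses, then $\opt(G)<\tau-\zeta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:hard}
Let $0<a<1$ and write $K=1/(\gamma\zeta^2)$. Suppose that $\opt(G)$ can be estimated within $\zeta$ on regular $\gamma$-dense graphs in time $\poly(|V|)\,2^{O(K^{1-a})}$. Then \textsc{3Sat} on $N$ clauses can be solved in time $2^{\tilde O(N^{1-a})}$. It suffices that the algorithm works for one sufficiently small fixed $\gamma$ and all $\zeta$, or for one sufficiently small fixed $\zeta$ and all $\gamma$. The same holds for randomized algorithms.
\end{corollary}

The gap exponential time hypothesis would turn Theorem~\ref{t:hard} into a $2^{\Omega(K)}$ lower bound. We do not rely on that hypothesis, since recent preprints announce $2^{o(N)}$-time algorithms for \textsc{3Sat}; see~\cite[Section 2.5]{Gas}. According to that account, the announced bounds do not handle $\Theta(N\log N)$ variables in time $2^{o(N)}$, so they are far from the conclusion of Corollary~\ref{c:hard}. Our claim of optimality is thus conditional, and holds up to a factor $K^{o(1)}$ in the exponent.

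\subsubsection{Weak Regularity}

Let $A$ be the adjacency matrix of $G$. For a partition of $V$, let $P$ be the matrix that replaces each coordinate of a vector by the average over its part. The partition has \emph{Frieze--Kannan error $\zeta$} if $|1_S^T(A-PAP)1_{S'}|\le\zeta|V|^2$ for all $S,S'\subseteq V$. Such a partition exists with $2^{O(1/\zeta^2)}$ parts~\cite{FK}, and $2^{\Omega(1/\zeta^2)}$ parts can be necessary~\cite{CF}.

\begin{theorem}\label{t:reg}
Given a graph and $0<\zeta<1$, one can find in time $O(|V|^2)$ a partition into $2^{O(1/\zeta^2)}$ parts such that $A-PAP$ has spectral norm at most $\zeta|V|$. In particular, the partition has Frieze--Kannan error $\zeta$. The implied constants are absolute.
\end{theorem}

Fox, Lov\'asz and Zhao~\cite{FLZ} obtain $2^{O(\zeta^{-16})}$ parts in time $\zeta^{-O(1)}|V|^2$. Ivan and Vladu~\cite{IV} obtain $2^{O(\zeta^{-2}\log^2(1/\zeta))}$ parts in time $\tilde O(\zeta^{-6}|V|^2+\zeta^{-O(1)})$. Both papers also allow bounded real weights and output a short sum of cut matrices, which Theorem~\ref{t:reg} does not.

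\subsubsection{Approximate Clique}

The \emph{density} of a set of vertices is the fraction of its pairs that are edges. When $G$ has a clique on $\rho|V|$ vertices, the non-uniform algorithm of~\cite{GM} finds a set of that size and density $1-\varepsilon$ in time $\tilde O(|V|^22^{O(1/(\rho^3\varepsilon^2))})$. The question there is whether the product can become a sum. We obtain a sum, with a smaller exponent and without assuming that there is a clique.

\begin{theorem}\label{t:clique}
Given a graph, $0<\varepsilon<1$ and an integer $2\le\rho|V|\le|V|$, one can find a set of $\rho|V|$ vertices whose density is within $\varepsilon$ of the largest possible, in time $O(|V|^2)+2^{O(1/(\rho\varepsilon)^2)}$.
\end{theorem}

\subsubsection{Dense Constraint Satisfaction and Free Games}

Fix an arity $r\ge2$ and a finite alphabet $\Sigma$. A \emph{constraint} consists of an $r$-tuple of distinct variables and a set $\pi\subseteq\Sigma^r$ of allowed labels.

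\begin{theorem}\label{t:csp}
Let $0<\gamma,\zeta<1$. Given $T\ge\gamma n^r$ distinct constraints on $n$ variables, one can find a labeling that satisfies at most $\zeta T$ fewer constraints than the best one, in time $O(T)+2^{O(1/(\gamma\zeta^2))}$. The implied constants depend only on $r$ and $|\Sigma|$.
\end{theorem}

This includes free games of any value over a fixed alphabet.

\subsection{Previous Work}

Approximation schemes for dense instances originate in~\cite{AKK,Vega,GGR,FK}. The quantity $1/(\gamma\zeta^2)$ has appeared in this context before. Yoshida and Zhou~\cite{YZ} use that many levels of the Sherali--Adams hierarchy, which takes time $|V|^{O(1/(\gamma\zeta^2))}$. Bender and Krauthgamer~\cite{BK} recently showed that $O(1/(\gamma\zeta^2))$ random vertices suffice for estimating $\opt(G)$, which gives a randomized estimate with the exponent of Theorem~\ref{t:main}. Karpinski and Schudy~\cite{KS} approximate the minimum number of uncut edges within any constant factor larger than $1$, in randomized linear time, when all degrees are linear. The last step in our proof of Theorem~\ref{t:near} follows their idea of placing a vertex by a clear majority of its neighbors.

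Our sketch combines three known ideas: the barrier method of Batson, Spielman and Srivastava~\cite{BSS}, merging and reducing as in Chazelle and Matou\v{s}ek~\cite{CM}, and the table method of~\cite{ADKF}. Lemma~\ref{l:select} is a one-sided variant of deterministic row selection in terms of stable rank~\cite{CNW}. Liberty's deterministic sketch~\cite{Lib} has a similar guarantee, but it takes $O(k)$ operations per matrix entry and its rows are not rows of the input. Searching a net in a low-dimensional image of the solutions is known as subspace enumeration~\cite{Kol,ABS}; see~\cite{OT,AHRS} for related spectral algorithms for \textsc{Max-Cut}.

As for hardness, the dependence on $\gamma$ for constant $\zeta$ was treated in~\cite{FLP,JKR}. Golowich~\cite{Gol} recently obtained a nearly quadratic dependence on the inverse error for free games, answering a question of~\cite{AIM}. His games have growing alphabets, whereas Theorem~\ref{t:hard} is about Boolean variables and cut constraints. We use the classical embedding of $\ell_2$ into $\ell_1$ by random signs. Norm embeddings were used in hardness reductions by Regev and Rosen~\cite{RR}, among others.

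\section{Preliminaries}

\subsection{Conventions}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $X\preceq Y$ when $Y-X$ is positive semidefinite. For a graph, $n=|V|$. We may assume that $1/\zeta$ is an integer. In Sections~\ref{s:sketch}--\ref{s:csp}, $\tilde O$ hides factors polylogarithmic in the input size. We use the standard facts that rational linear systems and linear programs can be solved exactly in deterministic polynomial time.

\subsection{The Model of Computation}

Arithmetic and array access take unit time on integers whose length is logarithmic in the input size. Operations on longer integers take time polynomial in their length.

Each algorithm has an integer parameter $k$. If $k$ exceeds the logarithm of the input size, then every polynomial in the input size is $2^{O(k)}$, and our time bounds are immediate. When counting steps we therefore assume that $k$-bit strings fit in a word. We also use, for constants $C$ and $r$, the estimate
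\begin{equation}\label{e:absorb}
n^{r-1}2^{Ck}\log^Cn=O(n^r/k)+2^{O(k)}.
\end{equation}
Indeed, if $k2^{Ck}\le\sqrt n$ then the left side is $O(n^r/k)$, and otherwise $n=2^{O(k)}$.

\section{Derandomization by Computing a Sketch}\label{s:sketch}

In this section $B$ is a $p\times n$ matrix of zeros and ones, given by the positions of its $m\ge1$ ones.

\begin{definition}[Sketch]
A \emph{$k$-sketch} of $B$ is a sequence $b_1,\ldots,b_{2k}$ of nonzero rows of $B$, possibly with repetitions, such that for every $z\in\R^n$,
\begin{equation}\label{e:sketch}
\|Bz\|^2\le\frac{2m}{k}\sum_{j=1}^{2k}\frac{\ip{b_j}{z}^2}{\|b_j\|^2}+\frac{6m}{k}\|z\|^2 .
\end{equation}
\end{definition}

\begin{theorem}[Computing a sketch]\label{t:sketch}
A $k$-sketch of $B$ can be found deterministically in time $O(m+pn/k)+\tilde O((p+n)2^{O(k)})$.
\end{theorem}

We first show how to thin out a small set of rows, and then apply this step along a binary tree.

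\subsection{Thinning Out a Set of Rows}

\begin{lemma}[Selection]\label{l:select}
Let $a_1,\ldots,a_s$ be nonzero $0/1$ vectors and let $u_i=a_i/\|a_i\|$. Let $M=\sum_iw_iu_iu_i^T$ for a rational probability vector $w$. For every rational $0<\delta<1$ and integer $t\ge1$ there are indices $i_1,\ldots,i_t$ with
\[
(1-\delta)M\preceq\frac1t\sum_{j=1}^tu_{i_j}u_{i_j}^T+\frac1{\delta t}I .
\]
Given the inner products $\ip{a_i}{a_{i'}}$, the indices can be found in time polynomial in $s$, $t$ and the bit length of the given numbers.
\end{lemma}

\begin{proof}
For positive definite $X$ let $\Phi(X)=\tr(MX^{-1})$. We pick the indices one at a time, maintaining that
\[
X_j=\delta^{-1}I+\sum_{l\le j}u_{i_l}u_{i_l}^T-j(1-\delta)M
\]
is positive definite and that $\Phi(X_j)\le\delta$. This holds for $j=0$ because $\tr M=1$. For $j=t$ it gives the required inequality.

Let $X=X_j$ and $Y=X-(1-\delta)M$. The positive semidefinite matrix $X^{-1/2}MX^{-1/2}$ has trace at most $\delta$, so $M\preceq\delta X$. Hence $(1-\delta)X\preceq Y\preceq X$, and $\Phi(Y)\le\delta/(1-\delta)$. Put $\Psi=\tr(MY^{-1}MY^{-1})$. Since $MY^{-1}M\succeq0$ and $X^{-1}\preceq Y^{-1}$,
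\[
\Phi(Y)-\Phi(X)=(1-\delta)\tr(MY^{-1}MX^{-1})\le(1-\delta)\Psi .
\]
By the Sherman--Morrison formula,
\[
\Phi(Y)-\Phi(Y+u_iu_i^T)=\frac{u_i^TY^{-1}MY^{-1}u_i}{1+u_i^TY^{-1}u_i}.
\]
When $i$ is distributed according to $w$, the numerator has mean $\Psi$ and the denominator has mean $1+\Phi(Y)\le1/(1-\delta)$. So for some $i$ the ratio is at least $(1-\delta)\Psi$. An index that minimizes $\Phi(Y+u_iu_i^T)$ therefore preserves the invariant.

It remains to evaluate $\Phi$ from the inner products. Let $R$ have rows $a_i$, and let $H=RR^T$. We have $M=R^TWR$, and each matrix at which we evaluate $\Phi$ has the form $X=\delta^{-1}I+R^TDR$, with known rational diagonal matrices $W$ and $D$. Since $\det(I+\delta DH)=\det(\delta X)\ne0$ and $XR^T=R^T(\delta^{-1}I+DH)$,
\[
\Phi(X)=\tr\big(WH(\delta^{-1}I+DH)^{-1}\big).
\]
This is an exact computation with $s\times s$ rational matrices.
\end{proof}

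\begin{lemma}[Inner products]\label{l:gram}
Given at most $gk$ rows of $B$ that contain $z$ ones in total, all their inner products can be computed in time $O(z+g^2(n+k^24^k))$.
\end{lemma}

\begin{proof}
Split the rows into $g$ groups of at most $k$ rows. For every group and every column, write the entries of the column in that group as a $k$-bit label. Starting from zero labels and setting one bit at a time, this takes time $O(z+gn)$. For each pair of groups, scan the columns and count how often each of the $4^k$ pairs of labels occurs. Each inner product between the two groups is a sum of some of these counters.
\end{proof}

\subsection{Merging Sketches}

\begin{proof}[Proof of Theorem~\ref{t:sketch}]
Delete the zero rows and bucket sort the others by non-increasing number of ones. Call them $a_1,a_2,\ldots$, and let $u_i=a_i/\|a_i\|$. At \emph{level} $j\ge0$, divide this sequence into consecutive \emph{blocks} of $2^jk$ rows, the last of which may be shorter. Let $h$ be the first level with a single block. For a block $J$ let $M_J=\sum_{i\in J}a_ia_i^T$, and let $m_J=\tr M_J$ be its number of ones. Set
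\[
\delta_j=(j+1)^{-2},\qquad t_j=k(j+1)^4 .
\]

For each block $J$ at level $j$ we construct a matrix $S_J$ of trace $m_J$ that is a nonnegative combination of at most $t_j$ matrices $u_iu_i^T$ with $i\in J$. We store only the indices and the coefficients. At level $0$ take $S_J=M_J$. At level $j\ge1$, let $S'_J$ be the sum of the matrices of the one or two level $j-1$ blocks in $J$. Apply Lemma~\ref{l:select} to $S'_J/m_J$ with parameters $\delta_j,t_j$, and let $S_J$ be $m_J$ times the average of the selected matrices $u_iu_i^T$. Since $1/(\delta_jt_j)=\delta_j/k$,
\[
(1-\delta_j)S'_J\preceq S_J+\delta_j\frac{m_J}{k}I .
\]
By induction on the level,
\[
\Big(\prod_{l=1}^j(1-\delta_l)\Big)M_J\preceq S_J+\Big(\sum_{l=1}^j\delta_l\Big)\frac{m_J}{k}I .
\]
The product is at least $1/2$ and the sum is at most $1$. So the matrix $S$ of the top block satisfies $B^TB\preceq2S+(2m/k)I$. Apply Lemma~\ref{l:select} once more, to $S/m$ with $\delta=1/2$ and $t=2k$. It returns rows $b_1,\ldots,b_{2k}$ with
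\[
\frac12S\preceq\frac m{2k}\sum_j\frac{b_jb_j^T}{\|b_j\|^2}+\frac mkI .
\]
The last two inequalities give~\eqref{e:sketch}.

We turn to the run-time. A block at level $j\ge1$ needs the inner products of at most $2t_{j-1}=2kj^4$ rows, which we obtain from Lemma~\ref{l:gram}. Let $\Delta_J$ be the largest number of ones in a row of $J$. Because the rows are sorted, $\Delta_J$ is at most the average number of ones per row in the preceding block, if there is one. Hence $\sum_J\Delta_J\le n+m/(2^jk)$, where the sum is over the at most $p/(2^jk)+1$ blocks at level $j$. The inner products at all levels therefore cost, up to a constant factor,
\[
\sum_{j=1}^h\left[kj^4\Big(n+\frac m{2^jk}\Big)+j^8\Big(\frac p{2^jk}+1\Big)(n+k^24^k)\right].
\]
As $\sum_jj^82^{-j}$ converges and $h=O(\log p)$, this is $O(m+pn/k)+\tilde O((p+n)2^{O(k)})$. The inner products for the last application cost $O(nt_h^2)$. Finally, there are $O(p)$ applications of Lemma~\ref{l:select}, each taking time $\poly(k,\log(pn))$.
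\end{proof}

\subsection{From a Sketch to a Short List of Cells}

Fix a $k$-sketch of $B$. For an integer $1\le\nu\le n$, let $\ell_j$ be the power of two, possibly smaller than $1$, with
\[
\nu\|b_j\|^2/k\le\ell_j^2<4\nu\|b_j\|^2/k .
\]
Let $F_\nu$ be the $2k\times n$ matrix with rows $b_j/\ell_j$. A \emph{cube} is a set $w+[0,1]^{2k}$ with $w\in\mathbb Z^{2k}$.

\begin{lemma}[Grid]\label{l:grid}
The following hold:
\begin{enumerate}
\item If $\|x\|^2,\|x'\|^2\le\nu$ and $F_\nu x,F_\nu x'$ lie in a common cube, then $\|B(x-x')\|^2\le40m\nu/k$.
\item At most $(6\pi e)^k$ cubes meet the set $\{F_\nu x:\|x\|^2\le\nu\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, apply~\eqref{e:sketch} to $z=x-x'$. Each summand is at most $4\nu/k$, and $\|z\|^2\le4\nu$. The right side is thus at most $16m\nu/k+24m\nu/k$.

For the second item, every point of such a cube has the form $F_\nu x+y$ with $\|x\|^2\le\nu$ and $\|y\|^2\le2k$. So all these cubes lie in the image of the ball of radius $\sqrt2$ under the matrix $[\sqrt\nu F_\nu\mid\sqrt{2k}\,I]$. The volume of that image is
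\[
2^k\cdot\frac{\pi^k}{k!}\cdot\det(\nu F_\nu F_\nu^T+2kI)^{1/2}.
\]
The diagonal entries of $\nu F_\nu F_\nu^T+2kI$ are at most $3k$, so by Hadamard's inequality the last factor is at most $(3k)^k$. Now use $k!\ge(k/e)^k$.
\end{proof}

Call a partition of the $n$ coordinates \emph{compatible} if it has $2^{O(k)}$ classes and every $b_j$ is constant on each class. The \emph{pattern partition}, which groups the coordinates by their entries in $b_1,\ldots,b_{2k}$, is compatible and has at most $4^k$ classes. Let $P$ be the averaging matrix of a compatible partition. Then $Pb_j=b_j$ for all $j$. So $F_\nu P=F_\nu$, and~\eqref{e:sketch} gives
\begin{equation}\label{e:residual}
\|B(x-Px)\|^2\le\frac{6m}k\|x-Px\|^2\qquad\text{for all }x\in\R^n .
\end{equation}

We represent a vector that is constant on the classes by one number per class. Call a nonempty polytope $\mathcal D\subseteq\{x:\|x\|^2\le\nu\}$ \emph{admissible} if $P\mathcal D\subseteq\mathcal D$ and, in this representation, $P\mathcal D$ is given by $2^{O(k)}$ inequalities with $O(\log n)$-bit coefficients. A \emph{cell} is a nonempty set $\{x\in P\mathcal D:F_\nu x\in Q\}$, where $Q$ is a cube.

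\begin{lemma}[Cells]\label{l:cells}
An admissible polytope $\mathcal D$ has $2^{O(k)}$ cells, and they can be listed in time $\tilde O(n2^{O(k)})$. For every $x\in\mathcal D$ some cell contains $Px$. If $x,x'\in\mathcal D$ and $Px,Px'$ lie in a common cell, then $\|B(x-x')\|^2\le40m\nu/k$.
\end{lemma}

\begin{proof}
Everything except the run-time follows from Lemma~\ref{l:grid} and $F_\nu P=F_\nu$. Whether a cube defines a cell is a linear feasibility problem of size $\tilde O(2^{O(k)})$. The set $F_\nu\mathcal D$ is connected, so the cubes that meet it form a connected graph, in which two cubes are adjacent if they touch. Each cube touches fewer than $3^{2k}$ others. Find one point of $P\mathcal D$ and run breadth-first search from a cube that contains its image.
\end{proof}

The pattern partition already gives the regularity lemma.

\begin{proof}[Proof of Theorem~\ref{t:reg}]
We may assume that the graph has an edge. Let $k=\lceil24/\zeta^2\rceil$, compute a $k$-sketch of $A$, and take its pattern partition. We have $A-PAP=A(I-P)+(I-P)AP$ and $m\le n^2$. So~\eqref{e:residual} gives $\|A-PAP\|\le2\sqrt{6m/k}\le\zeta n$. By Theorem~\ref{t:sketch} and~\eqref{e:absorb}, the run-time is $O(n^2+2^{Ck})$ for an absolute constant $C$. If $2^{Ck}\le n$, this is $O(n^2)$. Otherwise we skip the computation and output the partition into $n<2^{Ck}$ singletons.
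\end{proof}

\section{Max Cut on Dense Graphs}\label{s:cut}

Let $d=2|E|/n\ge\gamma n$ be the average degree. For $x\in[-1,1]^V$ define
\[
\val(x)=\frac1{|E|}\sum_{uv\in E}\frac{1-x_ux_v}2=\frac12-\frac{x^TAx}{2dn}.
\]
For a sign vector this is the value of the corresponding cut. Since $G$ has no loops, $\val$ is affine in each coordinate, and its maximum is $\opt(G)$. Fix an optimal $x^*\in\{\pm1\}^V$.

\subsection{An Algorithm for All Dense Graphs}

The algorithm appears in Figure~\ref{f:cut}. The second point chosen in Step~3 matters only for Theorem~\ref{t:near}.

\begin{figure}[ht]
\begin{framed}
\noindent\textsc{Cut-From-Sketch}$(G,k,\zeta)$
\begin{enumerate}
\item Compute a $k$-sketch of $A$ and its pattern partition. Count the edges between every two classes and inside every class.
\item List the cells of $\mathcal D=[-1,1]^V$, with $\nu=n$.
\item In each cell find a point $x_0$, and then a point $x_1$ that minimizes $x_0^TAx$ over the cell. Call $x_1$ the \emph{candidate} of the cell.
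\item Take a candidate $x$ of largest value. Round its coordinates toward zero to multiples of $\zeta/2$.
\item For each $v\in V$ in turn, reset $x_v$ to $-1$ if $(Ax)_v\ge0$, and to $1$ otherwise. Return $x$.
\end{enumerate}
\end{framed}
\caption{A deterministic algorithm for \textsc{Max-Cut}, for $k\ge1/(\gamma\zeta)$.}\label{f:cut}
\end{figure}

Steps 2--4 take time $\tilde O(n2^{O(k)})$, because the edge counts determine $x^TAx'$ for vectors that are constant on the classes. Step~5 takes time $O(n+|E|)$. Since $n^2/k\le\gamma n^2\le2|E|$, Theorem~\ref{t:sketch} and~\eqref{e:absorb} bound the total time by $O(|E|)+2^{O(k)}$.

The rounding in Step~4 changes the value by at most $\zeta/2$, and Step~5 never decreases it. So it suffices to show that some candidate has value at least $\opt(G)-\zeta/2$.

Put $\theta=\sqrt{40/(\gamma k)}$. Here $m=dn\le d^2/\gamma$. By Lemma~\ref{l:cells}, for $x,x'\in\mathcal D$,
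\begin{equation}\label{e:cell}
\|A(x-x')\|\le\theta d\sqrt n\qquad\text{if $Px$ and $Px'$ lie in a common cell.}
\end{equation}
For the rest of the section, $x_0$ and $x_1$ are the points chosen in a cell that contains $Px^*$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $k=\lceil160/(\gamma\zeta^2)\rceil$, so that $\theta\le\zeta/2$. By~\eqref{e:cell},
\[
\val(x^*)-\val(x_1)=\frac{(x_1+x^*)^TA(x_1-x^*)}{2dn}\le\frac{2\sqrt n\cdot\theta d\sqrt n}{2dn}\le\frac\zeta2 .\qedhere
\]
\end{proof}

\subsection{Nearly Bipartite Graphs}

If $G$ is regular and nearly bipartite, then $x^*$ is close to $-Ax^*/d$. This forces the candidate to be close to $x^*$ itself, which reduces the error.

\begin{lemma}\label{l:near}
Suppose that $G$ is regular and $\opt(G)\ge1-\varepsilon$. Let $\eta=\theta+2\sqrt\varepsilon$. Then
\[
\|x_1-x^*\|\le6\eta\sqrt n\qquad\text{and}\qquad\val(x_1)\ge\opt(G)-6\theta\eta .
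\]
\end{lemma}

\begin{proof}
Since $\|A\|=d$ and $(x^*)^TAx^*\le(2\varepsilon-1)dn$,
\[
\|x^*+Ax^*/d\|^2\le2n+2(x^*)^TAx^*/d\le4\varepsilon n .
\]
Write $x^*=y+w$ with $y=Px^*$, so that $y\perp w$. By~\eqref{e:residual}, $\|Aw\|\le\theta d\|w\|$. Hence
\[
\|w\|^2=\ip{w}{x^*+Ax^*/d}-\ip{Aw}{x^*}/d\le\|w\|\cdot\eta\sqrt n,
\]
and $\|w\|\le\eta\sqrt n$. It follows that
\begin{equation}\label{e:first}
y^TAy-(x^*)^TAx^*=-(y+x^*)^TAw\le2\theta\eta dn .
\end{equation}

Let $z=-Ax_0/d$ and $h=x_1-y$. By~\eqref{e:cell}, $\|z-x^*\|\le\eta\sqrt n$, so $\|z-y\|\le2\eta\sqrt n$. Since $y$ lies in the cell, the choice of $x_1$ gives $\ip zh\ge0$. Using $\|x_1\|^2\le n=\|y\|^2+\|w\|^2$, we get
\[
\|h\|^2=\|x_1\|^2-\|y\|^2-2\ip yh\le\|w\|^2+2\ip{z-y}{h}\le\eta^2n+4\eta\sqrt n\,\|h\| .
\]
Thus $\|h\|\le5\eta\sqrt n$, which proves the first claim. Applying~\eqref{e:cell} twice more,
\[
x_1^TAx_1-y^TAy=2h^TAx_0+h^TA(x_1-x_0)+h^TA(y-x_0)\le10\theta\eta dn .
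\]
Add~\eqref{e:first} and divide by $2dn$ to obtain the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:near}]
For the first item, take the least $k$ with $\theta\le\zeta/(36\sqrt{\varepsilon+\zeta})$. Then $k=O((\varepsilon+\zeta)/(\gamma\zeta^2))$ and $k\ge1/(\gamma\zeta)$. Moreover, $6\theta\eta=6\theta^2+12\theta\sqrt\varepsilon\le\zeta/2$, as needed.

If $\varepsilon>\gamma/10^4$, the second item follows from the first with $\zeta=\varepsilon$. So assume $\varepsilon\le\gamma/10^4$, and run Steps 1--3 with $k=\lceil40\cdot10^4/\gamma^2\rceil$. Now $\theta\le\sqrt\gamma/100$ and $\eta\le0.03\sqrt\gamma$. Let $a_v$ be the row of $A$ indexed by $v$, so that $\|a_v\|^2=d$. By Lemma~\ref{l:near} and Cauchy--Schwarz, for \emph{every} vertex $u$,
\begin{equation}\label{e:field}
|(Ax_1)_u-(Ax^*)_u|\le\sqrt d\cdot6\eta\sqrt n\le0.18d .
\end{equation}
So the signs of $-Ax_1$ form a good cut. We cannot afford a pass over the edges for every candidate, and therefore we build a second partition that serves all candidates together.

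Define the \emph{type} of $v$ to be $\lfloor F_da_v\rfloor\in\mathbb Z^{2k}$. By Lemma~\ref{l:grid} with $\nu=d$, there are $2^{O(k)}$ types, and vertices $u,v$ of the same type satisfy $\|A(a_u-a_v)\|^2\le40d^2n/k$. For such vertices,
\[
|(A^2x^*)_u-(A^2x^*)_v|=|\ip{A(a_u-a_v)}{x^*}|\le dn\sqrt{40/k}\le d^2/100 .
\]
Let $f=Ax^*+dx^*$. Then $|f_v|$ is twice the number of edges at $v$ that $x^*$ leaves uncut. Hence $\|Af\|_\infty\le\|f\|_1\le2\varepsilon dn\le2d^2/10^4$. Since $dAx^*=Af-A^2x^*$, vertices of the same type satisfy
\begin{equation}\label{e:type}
|(Ax^*)_u-(Ax^*)_v|\le0.02d .
\end{equation}

The algorithm picks one representative of each type. For each candidate $x$ it forms a cut: all vertices of the type represented by $u$ get the sign $1$ if $(Ax)_u<0$, and $-1$ otherwise. It returns the best of these cuts.

Consider the cut formed from $x_1$. Suppose that $x^*$ leaves fewer than $0.4d$ edges at $v$ uncut. Then $x^*_v(Ax^*)_v<-0.2d$, and by~\eqref{e:field} and~\eqref{e:type} the vertex $v$ gets the sign $x^*_v$. There are at most $2.5\varepsilon n$ other vertices, and they touch at most $5\varepsilon|E|$ edges. So this cut has value at least $1-6\varepsilon$.

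As for the run-time, one pass over the edges counts the neighbors of each vertex in each class of the pattern partition. These counts give all the numbers $\ip{b_j}{a_v}$, and hence the types. A second pass counts the edges by the types of their endpoints. All remaining work, including the evaluation of the cuts, takes time $\tilde O(n2^{O(k)})$. The total is $O(|E|)+2^{O(1/\gamma^2)}$.
\end{proof}

\section{Approximate Clique}

The cells can also respect a constraint on the size of the solution. Only the rounding has to change.

\begin{proof}[Proof of Theorem~\ref{t:clique}]
Let $s=\rho n$, $B=A+I$ and $f(x)=x^TBx$. The density of a set $S$ of size $s$ is $(f(1_S)-s)/(s(s-1))$. Let $k=\lceil900/(\rho\varepsilon)^2\rceil$. Compute a $k$-sketch of $B$, its pattern partition, and the number of ones of $B$ in every pair of classes. The polytope
\[
\mathcal D=\Big\{x\in[0,1]^V:\sum_vx_v=s\Big\}
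\]
is admissible with $\nu=s$. Pick a point in each cell, and let $x$ be the one with the largest $f$. Since $m\le n^2$, Lemma~\ref{l:cells} and the identity $f(x')-f(x'')=(x'+x'')^TB(x'-x'')$ give
\[
f(x)\ge\max_{\mathcal D}f-2\sqrt s\cdot\sqrt{40n^2s/k}\ge\max_{\mathcal D}f-13sn/\sqrt k .
\]

Order the vertices, round the partial sums of $x$ down to multiples of $1/(nk)$, and replace $x$ by the vector of successive differences. The new vector lies in $\mathcal D$ and is within $1/k$ of the old one in the $\ell_1$ norm. So $f$ changes by at most $2s/k$.

We finish by pipage rounding~\cite{AS}. If $x$ is not integral, it has two fractional coordinates $u,v$. Along the direction $e_u-e_v$ the function $f$ is convex, because its quadratic coefficient is $2-2A_{uv}\ge0$. Move along this line, in a direction in which the derivative is nonnegative, until one of the two coordinates becomes integral. This takes time $O(n)$, keeps the coordinates multiples of $1/(nk)$, and does not decrease $f$. After at most $n$ steps we have a set of size $s$.

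The loss in density is at most $15sn/(\sqrt k\,s(s-1))\le30/(\rho\sqrt k)\le\varepsilon$. By Theorem~\ref{t:sketch} and~\eqref{e:absorb}, the run-time is $O(n^2)+2^{O(k)}$.
\end{proof}

\section{Dense Constraint Satisfaction and Free Games}\label{s:csp}

For larger arity we sketch a rectangular matrix that records how each variable enters the constraints.

\begin{proof}[Proof of Theorem~\ref{t:csp}]
Let $\mathcal D$ consist of the vectors $(x_{v,\sigma})$ that specify a probability distribution on $\Sigma$ for every variable $v$. Then $\|x\|^2\le n$ on $\mathcal D$. Under independent labels, the expected number of satisfied constraints is
\[
f(x)=\sum_{((v_1,\ldots,v_r),\pi)}\ \sum_{(\sigma_1,\ldots,\sigma_r)\in\pi}\ \prod_{i=1}^rx_{v_i,\sigma_i}.
\]

Define a $0/1$ matrix $B$ whose columns are the pairs $(v,\sigma)$. A row is specified by a position $i$, a set $\pi$, a tuple $(\sigma_1,\ldots,\sigma_r)\in\pi$ and variables $(v_j)_{j\ne i}$. It has a one in column $(v_i,\sigma_i)$ for every $v_i$ such that $((v_1,\ldots,v_r),\pi)$ is a constraint. Thus $B$ has $p=O(n^{r-1})$ rows and $m=O(T)$ ones. If $m=0$, any labeling will do.

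Replace $x'$ by $x$ in each product, one factor at a time. This expresses $f(x)-f(x')$ as a combination of the coordinates of $B(x-x')$ with coefficients in $[0,1]$. Hence
\begin{equation}\label{e:lip}
|f(x)-f(x')|\le\sqrt p\,\|B(x-x')\| .
\end{equation}

Compute a $k$-sketch of $B$. Put two variables $u,v$ in the same group if every row of the sketch agrees on $(u,\sigma)$ and $(v,\sigma)$ for all $\sigma$. The sets $U\times\{\sigma\}$, where $U$ is a group, form a compatible partition, and $\mathcal D$ is admissible with $\nu=n$. Count the constraints according to $\pi$ and the groups of their variables. After this, $f$ can be evaluated on $P\mathcal D$ with $2^{O(k)}$ arithmetic operations.

Pick a point in every cell and keep the best. By Lemma~\ref{l:cells} and~\eqref{e:lip}, it falls short of $\max_{\mathcal D}f$ by at most
\[
\sqrt{40pmn/k}=O\big(T/\sqrt{\gamma k}\big).
\]
This is at most $\zeta T/2$ for a suitable $k=\Theta(1/(\gamma\zeta^2))$.

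Round each distribution to one whose probabilities are multiples of $\zeta/(4r|\Sigma|)$, moving it by at most $\zeta/(2r)$ in the $\ell_1$ norm. This costs at most $\zeta T/2$. The function $f$ is affine in the distribution of each variable. We can therefore fix the labels one at a time without decreasing $f$, in total time $O(n+T)$. Since $pn/k=O(n^r/k)=O(T)$, Theorem~\ref{t:sketch} and~\eqref{e:absorb} give the stated run-time.
\end{proof}

\section{Hardness of Dense Max Cut}

We split the clauses into $b$ blocks of $L$ clauses. For each block we create test vertices, each of which sees a signed sum of the literals in the block. The best side for a test vertex earns the absolute value of its sum. On average this is about the square root of the number of satisfied clauses in the block. So a constant gap in the formula becomes a gap of order $1/\sqrt L$ in the cut value, while the density is of order $1/b$.

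\subsection{Two Preparatory Lemmas}

A clause $\NAE(\lambda_1,\lambda_2,\lambda_3)$ is satisfied if its three literals do not all have the same value. We allow repeated literals and repeated clauses, and count occurrences with multiplicity. The first lemma is standard.

\begin{lemma}[Normal form]\label{l:nae}
For every $\alpha>0$ there is a rational $\beta>0$ with the following property. Given a $3$-CNF formula $\varphi$ with $N$ clauses and an integer $1\le L\le N$, one can construct in polynomial time a system of $bL=O(N)$ $\NAE$ clauses in which all variables occur equally often. If $\varphi$ is satisfiable, so is the system. If every assignment violates at least $\alpha N$ clauses of $\varphi$, then every assignment violates at least $\beta bL$ clauses of the system.
\end{lemma}

\begin{proof}
Replace each clause $\lambda_1\vee\lambda_2\vee\lambda_3$ by $\NAE(\lambda_1,\lambda_2,w)$ and $\NAE(\neg w,\lambda_3,z)$. Here $w$ is a new variable for each clause and $z$ is common to all. By symmetry we may assume that $z$ is false, and then both clauses can be satisfied exactly when the original one is.

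Next apply the expander replacement of Papadimitriou and Yannakakis~\cite{PY}. Give each occurrence of a variable its own copy. Impose equalities $u=v$, written as $\NAE(u,\neg v,\neg v)$, along a constant-degree graph of edge expansion at least $1$ on the copies. Switching all copies to their majority value does not increase the number of violated clauses.

Now triple every clause. Add clauses $\NAE(u,u,\neg u)$, which are always satisfied, until each variable occurs exactly $\Delta$ times, for a constant $\Delta$ divisible by $3$. Add fewer than $L$ new variables, each with $\Delta/3$ such clauses, so that $L$ divides the number of variables and hence the number of clauses. There are $O(N)$ clauses, and the minimum number of violated clauses has not decreased.
\end{proof}

The second lemma allows us to use only polynomially many test vertices.

\begin{lemma}[Limited independence]\label{l:indep}
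For every $0<\eta<1$ there is an integer $r$ with the following property. If $g_1,\ldots,g_l$ are $2r$-wise independent uniform signs and $g'_1,\ldots,g'_l$ are fully independent uniform signs, then
\[
\Big|\E\big|\textstyle\sum_eg_e\big|-\E\big|\sum_eg'_e\big|\Big|\le\eta\sqrt l .
\]
\end{lemma}

\begin{proof}
Assume $l\ge1$, and let $X,Y$ be the two sums divided by $\sqrt l$. Their first $2r$ moments agree, and $\E Y^{2r}\le(2r)!/(2^rr!)$. By Taylor's theorem, $|\E\cos sX-\E\cos sY|\le2s^{2r}/r!$. Use the identity $|x|=\frac2\pi\int_0^\infty(1-\cos sx)s^{-2}\,ds$, and split the integral at $R=4/\eta$. This gives
\[
\big|\E|X|-\E|Y|\big|\le\frac2\pi\Big(\frac{2R^{2r}}{r!}+\frac2R\Big),
\]
which is at most $\eta$ for large $r$.
\end{proof}

\subsection{A Weighted Instance}

For a symmetric distribution $\mu$ on ordered pairs of nodes, and a vector $x$ with entries in $[-1,1]$, let
\[
\val_\mu(x)=\frac12-\frac12\E_{(u,u')\sim\mu}[x_ux_{u'}].
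\]
Let $\opt(\mu)$ be the maximum over all such $x$. The two nodes of a pair may coincide.

Take the system of Lemma~\ref{l:nae}. Let it have $n_0$ variables, each occurring $\Delta$ times, so that $\Delta n_0=3bL$. Split its clauses into $b$ blocks of size $L$. We write truth values as $\pm1$ and the negation of a literal $\lambda$ as $-\lambda$. Each clause has three pairs of positions, so block $i$ gives $3L$ pairs of literals $(\lambda_{i,e},\lambda'_{i,e})$, for $1\le e\le3L$. A satisfied clause has exactly two pairs with unequal values, and a violated clause has none.

Let $r$ be as in Lemma~\ref{l:indep} for $\eta=\beta/12$. Let $\Gamma$ be a multiset of $(3L)^{O(r)}$ vectors in $\{\pm1\}^{3L}$ on which the coordinates are uniform and $2r$-wise independent; it can be constructed in time polynomial in $L$~\cite{ABI}. By adding the negation of every vector we ensure that $\Gamma=-\Gamma$.

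The nodes are the $2n_0$ literals and the \emph{tests} $(i,g)$, for $1\le i\le b$ and $g\in\Gamma$. The \emph{list} of the test $(i,g)$ consists of the $6L$ literals
\[
g_e\lambda_{i,e}\quad\text{and}\quad-g_e\lambda'_{i,e},\qquad1\le e\le3L .
\]
The distribution $\mu$ is defined in Figure~\ref{f:mu}.

\begin{figure}[ht]
\begin{framed}
\noindent\textsc{Pick-Pair}
\begin{enumerate}
\item Pick a uniform block $i$.
\item Pick a uniform $g\in\Gamma$ and a uniform entry $\lambda$ in the list of $(i,g)$.
\item Repeat Step~2 independently, with the same $i$, to obtain $g'$ and $\lambda'$.
\item Return one of the following ordered pairs, each with probability $1/4$:
\[
((i,g),\lambda),\qquad(\lambda,(i,g)),\qquad((i,g),(i,g')),\qquad(\lambda,\lambda').
\]
\end{enumerate}
\end{framed}
\caption{The distribution $\mu$. The last two kinds of pairs cancel the gain from placing all literals on one side and all tests on the other.}\label{f:mu}
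\end{figure}

\begin{lemma}[Density]\label{l:dense}
The marginal probability $\mu(u)$ is $1/(2b|\Gamma|)$ for a test and $1/(4n_0)$ for a literal. For all nodes $u,u'$ we have $\mu(u,u')\le2b\,\mu(u)\mu(u')$.
\end{lemma}

\begin{proof}
The marginals are as stated because all variables occur equally often and each $g_e$ is uniform. A literal appears at most $2\Delta$ times in a list. So, given the test, it is picked with probability at most $2\Delta/(6L)=b/n_0$. It follows that $\mu(u,u')$ is at most $1/(4b|\Gamma|^2)$ for two tests, at most $1/(4|\Gamma|n_0)$ for a test and a literal, and at most $b/(8n_0^2)$ for two literals. Each bound is at most $2b\,\mu(u)\mu(u')$.
\end{proof}

Let $\psi(j)$ be the expected absolute value of a sum of $2j$ independent uniform signs, and put
\[
\tau_0=\frac12+\frac{\psi(L)-\beta\sqrt L/8}{12L}.
\]

\begin{lemma}[Gap]\label{l:gap}
If the system is satisfiable, then $\opt(\mu)\ge\tau_0$. If every assignment violates at least $\beta bL$ clauses, then $\opt(\mu)\le\tau_0-\beta/(48\sqrt L)$.
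\end{lemma}

\begin{proof}
Given $x$, let $t_\lambda=(x_\lambda-x_{-\lambda})/2$. Since $t_{-\lambda}=-t_\lambda$, this is an assignment of numbers in $[-1,1]$ to the variables. Define
\[
T_i(g)=\sum_eg_e\,\frac{t_{\lambda_{i,e}}-t_{\lambda'_{i,e}}}2 .
\]
The average of $x$ over the list of $(i,g)$ equals $\sigma_i+T_i(g)/(3L)$, where $\sigma_i$ does not depend on $g$. Also $\E_gT_i(g)=0$. Let $\omega_i=\E_gx_{(i,g)}$. Summing over the four kinds of pairs,
\begin{equation}\label{e:value}
\val_\mu(x)=\frac12-\frac18\E_i(\sigma_i+\omega_i)^2-\frac1{12L}\E_{i,g}\big[x_{(i,g)}T_i(g)\big].
\end{equation}
We claim that
\begin{equation}\label{e:opt}
\opt(\mu)=\frac12+\frac1{12L}\max_t\E_{i,g}|T_i(g)|,
\end{equation}
where $t$ ranges over Boolean assignments. The upper bound follows from~\eqref{e:value}, because $\E|T_i(g)|$ is convex in $t$. For the lower bound, given a Boolean $t$, set $x_\lambda=t_\lambda$ and $x_{(i,g)}=-\sign T_i(g)$, with $\sign0=0$. Then $\sigma_i=0$, and $\omega_i=0$ because $\Gamma=-\Gamma$. This proves~\eqref{e:opt}.

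If a Boolean $t$ satisfies $j$ clauses of block $i$, then $T_i(g)$ is a sum of $2j$ uniform signs that are $2r$-wise independent. By Lemma~\ref{l:indep}, $\E_g|T_i(g)|$ is within $\eta\sqrt{2L}\le\beta\sqrt L/8$ of $\psi(j)$. Taking $j=L$ proves the first claim.

One step of a simple random walk increases its expected absolute value by the probability that the walk is at zero. Hence, for $0\le j<L$,
\[
\psi(j+1)-\psi(j)=\binom{2j}j4^{-j}\ge\binom{2L}L4^{-L}\ge\frac1{2\sqrt L}.
\]
If the blocks contain at least $\beta L$ violated clauses on average, we conclude that
\[
\E_{i,g}|T_i(g)|\le\psi(L)-\beta\sqrt L/2+\beta\sqrt L/8 .
\]
With~\eqref{e:opt}, this proves the second claim.
\end{proof}

\subsection{From Weights to a Simple Regular Graph}

\begin{lemma}\label{l:simple}
Let $\mu$ be a symmetric distribution on $U\times U$ with uniform marginals. Suppose that its probabilities are multiples of $1/Z$ and are at most $\kappa/|U|^2$. For every integer $h\ge1$ one can construct, in time $\poly(Z,h)$, a simple regular $1/(4\kappa)$-dense graph $G$ with
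\[
\opt(\mu)\le\opt(G)\le\opt(\mu)+1/h .
\]
\end{lemma}

\begin{proof}
Let $w_{uu'}=hZ\mu(u,u')$. These are integers with row sums $D=hZ/|U|$, and the nonzero ones are at least $h$. Their maximum $W$ is at most $\kappa D/|U|$. Pick a prime $q$ with $W\le q\le2W$.

The vertex set of $G$ is $U\times\mathbb F_q^2$. Join $(u,\xi)$ and $(u',\xi')$ if $\xi\ne\xi'$ and the slope of the line through $\xi$ and $\xi'$ belongs to $\{0,\ldots,w_{uu'}-1\}$. This graph is simple and regular of degree $(q-1)D$. Its density is
\[
\frac{(q-1)D}{|U|q^2}\ge\frac D{4W|U|}\ge\frac1{4\kappa}.
\]

Let $\Pi_s$ average a function on $\mathbb F_q^2$ along the lines of slope $s$. The block of the adjacency matrix for a pair of weight $w$ is $A_w=\sum_{s<w}(q\Pi_s-I)$. It multiplies constant functions by $w(q-1)$. On functions of mean zero, the $\Pi_s$ are projections onto mutually orthogonal subspaces. So there the eigenvalues of $A_w$ belong to $\{q-w,-w\}$, and have absolute value at most $q$.

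Take $z\in[-1,1]^{V(G)}$. Let $z_u$ be its restriction to $\{u\}\times\mathbb F_q^2$, and let $x_u$ be the mean of $z_u$. For $w=w_{uu'}>0$,
\[
\big|z_u^TA_wz_{u'}-w(q-1)q^2x_ux_{u'}\big|\le q^3\le\frac2h\,w(q-1)q^2 .
\]
Sum over $u,u'$ and divide by $2|E(G)|=hZ(q-1)q^2$. We get $|\val(z)-\val_\mu(x)|\le1/h$, which gives the upper bound. If every $z_u$ is constant, then $\val(z)=\val_\mu(x)$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
In this proof the implied constants depend on $\alpha$ and $\varepsilon$, but not on $c$. Let
\[
L=\min\big\{N,\lfloor(\varepsilon\beta/(300\zeta))^2\rfloor\big\},
\]
which is at least $1$ for small $c$, and construct $\mu$ as above.

Replace each literal by $b|\Gamma|$ copies and each test by $2n_0$ copies, and let the two ends of a pair choose their copies uniformly and independently. The value depends only on the averages over copies, so $\opt(\mu)$ is unchanged. By Lemma~\ref{l:dense}, the new distribution satisfies the hypothesis of Lemma~\ref{l:simple} with $\kappa=2b$. It is sampled by a constant number of uniform choices from sets of size $\poly(N)$, so we may take $Z=\poly(N)$.

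Apply Lemma~\ref{l:simple} with $h=\lceil100L/\beta\rceil$. We obtain a $1/(8b)$-dense graph $G_0$ with $n_1$ vertices, regular of some degree $d$. By Lemmas~\ref{l:nae} and~\ref{l:gap}, $\opt(G_0)\ge\tau_0$ in the first case of the theorem, and $\opt(G_0)<\tau_0-\beta/(100\sqrt L)$ in the second.

Add disjoint copies of $K_{d,d}$ until there are at least $n_1/\varepsilon$ vertices. The resulting graph $G$ is $d$-regular and has at most $3n_1/\varepsilon$ vertices. So $G_0$ holds a fraction $\phi\in[\varepsilon/3,\varepsilon]$ of the edges, and
\[
\opt(G)=1-\phi+\phi\opt(G_0)\ge1-\varepsilon .
\]
Let $\tau=1-\phi+\phi\tau_0$. Since $\varepsilon\beta/(300\sqrt L)\ge\zeta$, both items of the theorem hold.

Finally, $G$ is $\varepsilon/(24b)$-dense, and $b=O(N/L)=O(1+N\zeta^2)=O(c/\gamma)$. So $G$ is $\gamma$-dense when $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hard}]
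We use Dinur's PCP theorem~\cite{Din}. For an absolute constant $\alpha>0$, it maps a $3$-CNF formula with $N$ clauses, in polynomial time, to one with $N'=N\log^{O(1)}N$ clauses. It preserves satisfiability, and if the input is unsatisfiable then every assignment violates at least $\alpha N'$ clauses of the output. Choose whichever of $\gamma,\zeta$ is free so that $K$ is a sufficiently large constant multiple of $N'$. Apply Theorem~\ref{t:hard} with $2\zeta$ in place of $\zeta$. The graph has $\poly(N)$ vertices, and an estimate of $\opt(G)$ within $\zeta$ decides the formula.
\end{proof}

\begin{remark}\label{r:read}
The term $O(|E|)$ in Theorem~\ref{t:main} is necessary without any assumption. Let $\gamma\le1/5$, $\zeta\le1/4$ and $|E|=\lceil\gamma n^2/2\rceil$, with $n$ large. Suppose that a deterministic algorithm outputs a cut after reading fewer than $|E|/4$ entries of the edge list. Replace the unread entries by distinct new edges inside the larger side of that cut. The algorithm outputs the same cut, which now has value less than $1/4$. But every graph has a cut of value at least $1/2$.
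\end{remark}

\begin{remark}
Two stated bounds conflict with Theorem~\ref{t:hard} unless \textsc{3Sat} has much faster algorithms than those known. Theorem~1.1 in the 2015 version of~\cite{GM} gives the factor $(1/\zeta)^{O(1/\gamma^2+1/\zeta^2)}$ for error $O(\zeta)$, even when $\zeta$ is much smaller than $\varepsilon$. With $\gamma=\zeta$ this would solve \textsc{3Sat} in randomized time $2^{\tilde O(N^{2/3})}$. The sampling argument there appears to need about $1/(\gamma\zeta^2)$ vertices, because a vertex is adjacent to only a $\gamma$ fraction of the sample. The open problems section of~\cite{GM} indeed quotes an exponent of this form.

Similarly, the bound $2^{O((1/\zeta)\log\log(1/\zeta))}$ announced in~\cite{GMRS1} for estimating dense \textsc{Max-Cut} would give randomized time $2^{\tilde O(\sqrt N)}$ for \textsc{3Sat}. The later paper~\cite{GMRS2} by the same authors obtains time $2^{\tilde O(1/\zeta)}$ for a task with a multiplicative gap larger than $2$, and is consistent with our results.
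\end{remark}

\section{Open Problems}

\begin{itemize}
\item Does a $2^{o(N)}$-time algorithm for \textsc{3Sat} yield a $2^{o(1/\zeta^2)}$-time approximation scheme for \textsc{Max-Cut} at constant density? Theorem~\ref{t:hard} gives a reduction only in the other direction.
\item Can the exponent in the second item of Theorem~\ref{t:near} be lowered to $O(1/\gamma)$ for all $\varepsilon$?
\item In Theorem~\ref{t:csp} the alphabet is fixed. Is there a deterministic algorithm for free games whose run-time is linear in the input size plus $|\Sigma|^{O(\log|\Sigma|/\zeta^2)}$?
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{AIM} S. Aaronson, R. Impagliazzo and D. Moshkovitz. AM with multiple Merlins. In \emph{CCC}, 2014.

\bibitem{AS} A. Ageev and M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.}, 2004.

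\bibitem{ABI} N. Alon, L. Babai and A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms}, 1986.

\bibitem{AHRS} P. Anderson, S. B. Hopkins, A. Rajaraman and D. Steurer. Faster MAX-CUT on bounded threshold rank graphs. arXiv:2511.11499, 2025.

\bibitem{ADKF} V. Arlazarov, E. Dinic, M. Kronrod and I. Faradzev. On economical construction of the transitive closure of a directed graph. \emph{Soviet Math. Dokl.}, 1970.

\bibitem{ABS} S. Arora, B. Barak and D. Steurer. Subexponential algorithms for unique games and related problems. In \emph{FOCS}, 2010.

\bibitem{AKK} S. Arora, D. Karger and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. In \emph{STOC}, 1995.

\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 2012.

\bibitem{BK} I. Bender and R. Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.

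\bibitem{CM} B. Chazelle and J. Matou\v{s}ek. On linear-time deterministic algorithms for optimization problems in fixed dimension. \emph{J. Algorithms}, 1996.

\bibitem{CNW} M. B. Cohen, J. Nelson and D. P. Woodruff. Optimal approximate matrix product in terms of stable rank. In \emph{ICALP}, 2016.

\bibitem{CF} D. Conlon and J. Fox. Bounds for graph regularity and removal lemmas. \emph{Geom. Funct. Anal.}, 2012.

\bibitem{DKMRS} D. Dellamonica, S. Kalyanasundaram, D. Martin, V. R\"odl and A. Shapira. An optimal algorithm for finding Frieze--Kannan regular partitions. \emph{Combin. Probab. Comput.}, 2015.

\bibitem{Din} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 2007.

\bibitem{Vega} W. Fernandez de la Vega. MAX-CUT has a randomized approximation scheme in dense graphs. \emph{Random Structures Algorithms}, 1996.

\bibitem{FLP} D. Fotakis, M. Lampis and V. Th. Paschos. Sub-exponential approximation schemes for CSPs: from dense to almost sparse. arXiv:1507.04391, 2015.

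\bibitem{FLZ} J. Fox, L. M. Lov\'asz and Y. Zhao. A fast new algorithm for weak graph regularity. \emph{Combin. Probab. Comput.}, 2019.

\bibitem{FK} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 1999.

\bibitem{Gas} S. Gaspers. Monotone local search with sample-dependent running times. arXiv:2611.01774, 2026.

\bibitem{GMRS1} A. Ghosh, G. Mishra, R. Raychaudhury and S. Sen. A faster algorithm for Max Cut in dense graphs. arXiv:2110.04574, 2021.

\bibitem{GMRS2} A. Ghosh, G. Mishra, R. Raychaudhury and S. Sen. Tolerant bipartiteness testing in dense graphs. In \emph{ICALP}, 2022.

\bibitem{GGR} O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 1998.

\bibitem{Gol} N. Golowich. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136, 2026.

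\bibitem{GM} O. Grossman and D. Moshkovitz. Amplification and derandomization without slowdown. arXiv:1509.08123, 2015.

\bibitem{IV} T. Ivan and A. Vladu. A faster deterministic weak regularity lemma. arXiv:2612.09343, 2026.

\bibitem{JKR} V. Jain, F. Koehler and A. Risteski. Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective. In \emph{STOC}, 2019.

\bibitem{KS} M. Karpinski and W. Schudy. Linear time approximation schemes for the Gale--Berlekamp game and related minimization problems. In \emph{STOC}, 2009.

\bibitem{Kol} A. Kolla. Spectral algorithms for unique games. \emph{Comput. Complexity}, 2011.

\bibitem{Lib} E. Liberty. Simple and deterministic matrix sketching. In \emph{KDD}, 2013.

\bibitem{MS} C. Mathieu and W. Schudy. Yet another algorithm for dense max cut: go greedy. In \emph{SODA}, 2008.

\bibitem{OT} S. Oveis Gharan and L. Trevisan. A new regularity lemma and faster approximation algorithms for low threshold rank graphs. In \emph{APPROX}, 2013.

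\bibitem{PY} C. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.}, 1991.

\bibitem{RR} O. Regev and R. Rosen. Lattice problems and norm embeddings. In \emph{STOC}, 2006.

\bibitem{YZ} Y. Yoshida and Y. Zhou. Approximation schemes via Sherali--Adams hierarchy for dense constraint satisfaction problems and assignment problems. In \emph{ITCS}, 2014.

\end{thebibliography}

\end{document}
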